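\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,fullpage,amsmath,amssymb,enumerate,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{ntn}[prop]{Notation}
\numberwithin{equation}{prop}

\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
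\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Car}{Car}

\begin{document}

\title{Optimal Betti number estimates in $p$-adic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound, with the best possible constants, the Betti numbers of the inverse image of a holonomic arithmetic $\D$-module by a product of arbitrary finite coverings of curves. We then extend the estimates, with inexplicit constants, to coverings of all projective varieties. This uses a $p$-adic version of Sawin's inequality for tensor products.
\end{abstract}

\tableofcontents

\section*{Introduction}

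Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a product of smooth projective connected curves $X_1,\dots,X_n$ over $k$, and let $\alpha\colon\tX\to X$ be a product of connected \'etale coverings $\tX_a\to X_a$ of degrees $d_a$. According to Beilinson, Bernstein and Deligne \cite[4.5.1]{BBD}, the $r$-th Betti number of the inverse image of a perverse sheaf $\E$ is at most a constant $c(\E)$ times the largest product of $n-|r|$ of the $d_a$. Caro \cite[2.2.6]{Car14} proved this estimate for arithmetic $\D$-modules with Frobenius structure. His statement leaves the constant unspecified, and it covers neither ramified coverings nor other varieties. The present paper deals with these three points.

In the first chapter $X$ is still a product of curves, but the $\tX_a\to X_a$ are arbitrary finite morphisms, possibly wildly ramified or inseparable. When each $X_a$ has genus $g_a\geq2$, Theorem \ref{hyperbolic} gives, for every holonomic module $\E$ and every $r$,
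\[
\dim H^r(\tX,\alpha^+\E)\ \leq\ \frac{\chi(X,\E)}{\prod_a(2g_a-2)}\; b_{n+r}(\tX),
\]
where the $b_i(\tX)$ are the ordinary Betti numbers. For every single $\E$ the constant is the best possible one. Equality holds for constant modules, and equality in one degree $|r|\leq n$ forces $\alpha^+\E$ to be constant. For arbitrary genera, Theorem \ref{main} bounds the left side by an explicit linear form in the Euler characteristics $\chi_A(\E)$ of $\E$ on the general slices parallel to $\prod_{a\in A}X_a$. This linear form cannot be improved. For \'etale coverings the bound reads
\[
\dim H^r(\tX,\alpha^+\E)\ \leq\ \sum_{|A|\leq n-|r|}\binom{2n-2|A|}{n-|A|+r}\,\chi_A(\E)\prod_{a\in A}d_a ,
\]
which contains Caro's theorem. The main tool is a positivity statement, Proposition \ref{positivity}, which transports inequalities from one curve to the product. The proofs of this chapter apply without change to $\overline{\Q}_l$-perverse sheaves, so they also sharpen \cite[4.5.1]{BBD}. To our knowledge the results are new in that setting too.

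For a finite covering which is not a product, no bound in terms of the Betti numbers of the covering exists (Example \ref{counter}). In the second chapter we replace them by intersection numbers, and $X$ becomes any projective variety. Theorem \ref{general} bounds the total Betti number by a constant times the degree for \'etale coverings, and by a constant times the volume of an adjoint divisor for smooth ramified coverings. For smooth $X$ it also gives a saving in degree $r$, measured by $r$ ample divisors on the covering. The proof goes through an inequality of B\'ezout type for tensor products of arithmetic $\D$-modules (Theorem \ref{bezout}).

Bounding Betti numbers by Euler characteristics through weak Lefschetz theorems is the method of Katz \cite{Kat01}; see also \cite{Bei87}. Twisting by a general character is a device from generic vanishing theory \cite{GL96}, and Lemma \ref{fibres} is close to the degeneration arguments of Wan and Zhang \cite{WZ25}. Over $\mathbb C$, the case $A=\emptyset$ of our inequality \eqref{chiA} is contained in the work of Arapura, Mese and Patel \cite{AMP26}. Theorem \ref{bezout} is the $p$-adic counterpart of the central result of Sawin's quantitative sheaf theory \cite{SFFK}, from which we take the idea of comparing a tensor product with its general translates. Saito's characteristic cycle, used there, is replaced here by a Hilbert series, and special translates are controlled by the first chapter. The $l$-adic analogue of Theorem \ref{general}.1 follows from \cite{SFFK} or from the work of Hu and Teyssier \cite{HT25}. That of Corollary \ref{polarized} was proved for \'etale endomorphisms, in particular on abelian varieties, by Roy Choudhury and Shuddhodan \cite{RS26}.

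The optimality claims concern the first chapter only. The constants of the second chapter are not explicit, and we have not removed the normal crossing hypothesis from Theorem \ref{general}.3.

\subsection*{Conventions and notation}

We fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. We also fix an automorphism of $\V$ lifting a power of the Frobenius. Varieties are quasi-projective over $k$, points are closed points, and a \emph{curve} is smooth, projective and connected.

We write $D(X)$ for the triangulated category $D^{\mathrm b}_{\mathrm{hol}}(X/K)$ of \cite[1.1.1]{Abe18}. It contains the complex underlying any overholonomic $F$-complex. Its unit object is $K_X$ and its Grothendieck group is $K_0(X)$. A \emph{module} is an object of the heart of its canonical t-structure, which is the analogue of the perverse one. Modules have finite length. Since Frobenius permutes the constituents of an $F$-module, every simple module admits a Frobenius structure for some power of Frobenius. Tate twists are ignored. We use the following facts.

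\begin{enumerate}[(F1)]
\item The functors $f_+,f_!,f^+,f^!,\otimes,\DD$ satisfy the usual adjunctions, base change isomorphisms, projection formula and localization triangles. We have $f_!=f_+$ for $f$ proper, and $f^+=f^!$ is an equivalence for $f$ a universal homeomorphism \cite[\S1.1]{Abe18}.
\item The functors $\DD$ and $\boxtimes$ are exact, and so is $f^+[d]\simeq f^![-d]$ for $f$ smooth of relative dimension $d$. If $f$ is affine, $f_+$ is right exact and $f_!$ is left exact. If $f$ is quasi-finite, $f_+$ is left exact and $f_!$ is right exact (\cite[\S1.3]{AC18}, \cite[\S1.5]{Abe18}).
\item Let $X$ be smooth and connected and $\E\in D(X)$. The $\HH^s\E$ are overconvergent isocrystals on a dense open subset $V$ \cite[3.1.1]{Car07}, and we put $\rk\E=\sum_s(-1)^s\rk(\HH^s\E|V)$. If $i\colon Z\to X$ is a smooth connected subvariety of codimension $c$ meeting $V$, then $i^+\E[-c]$ and $i^!\E[c]$ have the same rank as $\E$.
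\end{enumerate}

By (F3), the Euler characteristic of the stalk $i_x^+\E$ is constant for general $x$, and an object whose stalks all vanish is zero. Let $i$ be the inclusion of a Cartier divisor and $\E$ a module. By (F2) and localization, $i^+\E$ lies in degrees $-1,0$ and $i_+\HH^0i^+\E$ is a quotient of $\E$. Dually, $i^!\E$ lies in degrees $0,1$ and $i_+\HH^0i^!\E$ is a submodule of $\E$.

We put $H^r(X,\E)=H^rp_{X+}\E$, where $p_X$ is the structural morphism, and
\[
h^r=\dim_KH^r,\qquad b=\sum_rh^r,\qquad \chi=\sum_r(-1)^rh^r,\qquad h(\E)=\sum_rh^r(X,\E)\,t^r .
\]
We write $b_c,\chi_c$ when $p_{X!}$ is used instead. For a subvariety $i\colon Z\to X$, the symbol $b(Z,\E)$ means $b(Z,i^+\E)$, and similarly for the others. Inequalities between Laurent polynomials in $t$ are meant coefficient by coefficient.

\section{Products of curves}

\subsection{The curve case}

\begin{empt}[Euler--Poincar\'e formula]\label{GOS}
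Let $C$ be a curve of genus $g$. An overconvergent $F$-isocrystal on a dense open subset of $C$ has a local monodromy representation at each $x\in C$. This is a representation of the inertia group with finite image, compatible with tensor products and inverse images. Its Swan conductor extends to an additive function $\Sw_x$ on $K_0(C)$, which vanishes on objects with finite support. Put $\dr_x\G=\rk\G+\chi(\{x\},\G)$. For $\G\in D(C)$ we have
\begin{equation}\label{GOSf}
\chi(C,\G)=(2g-2)\rk\G+\sum_{x\in C}(\dr_x\G+\Sw_x\G).
\end{equation}
Indeed, by additivity it is enough to treat the extension by zero of an isocrystal. There it is the index formula of Christol and Mebkhout \cite[5.0-10]{CM01}, combined with the equality of the irregularity and the Swan conductor due to Crew, Matsuda and Tsuzuki (see \cite[\S4]{Ked06}).

Let $j\colon U\to C$ be a dense open subset and $\beta\colon U'\to U$ a connected cyclic \'etale covering of degree $m$ prime to $p$. As $K$ contains the $m$-th roots of unity, $\beta_+K_{U'}$ is the direct sum of $m$ eigenobjects $\LL$, which we call \emph{Kummer objects}. They are tame and their stalks are lines placed in degree $0$. Hence \eqref{GOSf} gives
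\begin{equation}\label{kummer}
\chi(C,\G\otimes j_!\LL)=\chi(C,\G\otimes j_!K_U).
\end{equation}
\end{empt}

\begin{dfn}
Put $T(C)=K_0(C)\oplus\Z\eta$, where $\eta$ is a symbol standing for the generic point. Let $\one\in K_0(C)$ be the class of $K_C$, and $\delta_x$ that of $i_{x+}K$. Each $\G\in D(C)$ defines a linear form on $T(C)$ by
\[
\langle\G;[\FF]\rangle=\chi(C,\G\otimes\FF),\qquad\langle\G;\eta\rangle=\rk\G .
\]
An element $\phi\in T(C)$ is \emph{positive} if $\langle\G;\phi\rangle\geq0$ for every module $\G$. It is \emph{standard} if $\phi=u\one+v\eta$ with $u,v\geq0$, and moreover $v\geq2u$ when $g=0$.
\end{dfn}

\begin{lem}\label{curve}
The following elements of $T(C)$ are positive:
\begin{enumerate}
\item $\eta+\delta_x$, for any $x\in C$;
\item $\one-(2g-2)\eta$, and hence every standard element;
\item $d\one+R\eta-[\alpha_+K_{\widetilde C}]$, where $\alpha\colon\widetilde C\to C$ is a finite morphism from a curve of genus $\widetilde g$, $d$ is its separable degree and $R=2\widetilde g-2-d(2g-2)$.
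\end{enumerate}
\end{lem}

\begin{proof}
Let $\G$ be a module. We may suppose it simple.

1) We must show $\dr_x\G\geq0$. Let $j$ be the inclusion of $C\setminus\{x\}$. Then $i_{x+}\HH^{-1}i_x^+\G$ is the kernel of $j_!j^+\G\to\G$. So $\HH^{-1}i_x^+\G$ embeds in $\HH^0i_x^!j_!j^+\G$, whose dimension is at most $\rk\G$ by \cite[2.1.6]{Car14}.

2) This follows from 1) and \eqref{GOSf}.

3) Removing the radicial part of $\alpha$ changes none of $d$, $R$, $\alpha_+K_{\widetilde C}$, so we may suppose $\alpha$ separable. Let $y$ lie over $x$, with ramification index $e_y$. We have $\dr_y\alpha^+\G=\dr_x\G$. The upper ramification groups satisfy $I_y\cap I_x^v=I_y^{\psi(v)}$, where the Herbrand function satisfies $\psi(v)\leq e_yv$ \cite[IV, \S3]{Ser79}. Thus a break $v$ at $x$ gives breaks at most $e_yv$ at $y$, and $\Sw_y\alpha^+\G\leq e_y\Sw_x\G$. Since $\sum_{y|x}e_y=d$ and $\dr_x\G\geq0$, formula \eqref{GOSf} on both curves gives $\chi(\widetilde C,\alpha^+\G)\leq d\chi(C,\G)+R\rk\G$. We conclude by the projection formula.
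\end{proof}

\subsection{Inverse and direct images of modules}

\begin{lem}\label{exact}
If $\alpha\colon Y\to X$ is a finite surjective morphism of smooth connected varieties, then $\alpha^+$ and $\alpha^!$ are exact.
\end{lem}

\begin{proof}
As $\alpha_+$ is exact, its left adjoint $\alpha^+$ is right exact. Let $n=\dim X=\dim Y$. The inverse image of a module $\E$ by $Y\times X\to X$ lies in degree $n$. The graph $Y\to Y\times X$ is locally a composite of $n$ inclusions of Cartier divisors, so $\alpha^+\E$ lies in degrees $\geq0$. The case of $\alpha^!$ is dual.
\end{proof}

\begin{ntn}
Let $S$ be a variety, $C$ a curve, and $q\colon S\times C\to S$, $\pr\colon S\times C\to C$ the projections. For $x\in C$, let $i_x\colon S\to S\times C$ be the corresponding section. For $\E\in D(S\times C)$ we put
\[
\E_x=i_x^+\E[-1],\qquad \E^x=i_x^!\E[1].
\]
If $\E$ is a module, we call $x$ \emph{good} when $\E_x$ and $\E^x$ are modules. This holds as soon as no constituent of $\E$ is supported in $S\times\{x\}$, hence for almost all $x$.
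\end{ntn}

\begin{lem}\label{lefschetz}
Let $\E$ be a module on $S\times C$ and $x$ a good point. Then $q_+\E$ lies in degrees $-1,0,1$. Moreover $\HH^{-1}q_+\E$ is a submodule of $\E_x$, and $\HH^1q_+\E$ is a quotient of $\E^x$.
\end{lem}

\begin{proof}
Let $j$ be the inclusion of $S\times(C\setminus\{x\})$. We have triangles
\[
(qj)_!j^+\E\to q_+\E\to\E_x[1]\xrightarrow{+1},\qquad
\E^x[-1]\to q_+\E\to(qj)_+j^+\E\xrightarrow{+1}.
\]
Since $qj$ is affine, $(qj)_!j^+\E$ lies in degrees $\geq0$ and $(qj)_+j^+\E$ in degrees $\leq0$.
\end{proof}

\begin{lem}\label{twist}
Let $j\colon U\to C$ be the identity if $C$ has positive genus, and the complement of two points otherwise. For any module $\E$ on $S\times C$ there is a Kummer object $\LL$ on $U$ such that $q_+(\E\otimes\pr^+j_!\LL)$ is a module.
\end{lem}

\begin{proof}
Choose a good point $x\in U$, and an integer $m$ prime to $p$ and larger than the sum of the lengths of $\E_x$ and $\E^x$. There is a connected cyclic \'etale covering $U'\to U$ of degree $m$. Let $C'$ be the smooth compactification of $U'$, and $\E'$ the extension by zero to $S\times C'$ of the inverse image of $\E$ on $S\times U'$. It is a module. For $x'$ over $x$ we have $\E'_{x'}=\E_x$ and $\E'^{x'}=\E^x$.

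The direct image of $\E'$ on $S$ is the direct sum of the $m$ complexes $q_+(\E\otimes\pr^+j_!\LL)$. By Lemma \ref{lefschetz}, its cohomology in nonzero degrees has total length less than $m$. So one of the summands is a module.
\end{proof}

\subsection{Partial Euler characteristics}

\begin{ntn}\label{pairing}
Let $X_1,\dots,X_n$ be curves of genera $g_1,\dots,g_n$ and $X=\prod_aX_a$. For $B\subset\{1,\dots,n\}$, put $X_B=\prod_{b\in B}X_b$ and let $\pr_B\colon X\to X_B$ be the projection. Each $\E\in D(X)$ defines a multilinear form on $\prod_aT(X_a)$ as follows. If $\phi_b=\eta$ for $b\in B$ and $\phi_a=[\FF_a]$ for $a\notin B$, then
\[
\langle\E;\phi_1,\dots,\phi_n\rangle=\rk\,\pr_{B+}\Bigl(\E\otimes\bigotimes_{a\notin B}\pr_a^+\FF_a\Bigr).
\]
This form is additive in $\E$. We write $\chi_A(\E)$ for its value when $\phi_a=\one$ for $a\in A$ and $\phi_a=\eta$ otherwise. By base change, for a general point $z$ of the product of the remaining curves,
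\[
\chi_A(\E)=(-1)^{n-|A|}\chi(X_A\times\{z\},\E).
\]
In particular $\chi_\emptyset(\E)=\rk\E$ and $\chi_{\{1,\dots,n\}}(\E)=\chi(X,\E)$. In inductions we write $X=X'\times X_n$, $q\colon X\to X'$ and $\phi'=(\phi_1,\dots,\phi_{n-1})$.
\end{ntn}

\begin{lem}\label{rules}
Fix $\E\in D(X)$ and $\phi'$.
\begin{enumerate}
\item For $\FF\in D(X_n)$ we have $\langle\E;\phi',[\FF]\rangle=\langle q_+(\E\otimes\pr_n^+\FF);\phi'\rangle$.
\item For almost all $x\in X_n$ we have $\langle\E;\phi',\eta\rangle=\langle\E_x;\phi'\rangle=-\langle\E;\phi',\delta_x\rangle$. If each $\phi_a$ is a combination of $\one$ and $\eta$, this is also equal to $\langle\E^x;\phi'\rangle$.
\item For a Kummer object $\LL$ on $j\colon U\to X_n$ we have $\langle\E;\phi',[j_!\LL]\rangle=\langle\E;\phi',[j_!K_U]\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
By linearity we may suppose that $\phi'$ is given by a subset $B\subset\{1,\dots,n-1\}$ and objects $\FF_a$, as in \ref{pairing}. Part 1 is the projection formula. Let $\NN$ be the direct image of $\E\otimes\bigotimes_a\pr_a^+\FF_a$ on $X_B\times X_n$. Then $\langle\E;\phi',\eta\rangle=\rk\NN$. By base change $\langle\E_x;\phi'\rangle=\rk\NN_x$, and $\langle\E^x;\phi'\rangle=\rk\NN^x$ when the $\FF_a$ are unit objects. So part 2 follows from (F3) and part 1. Finally, for general $z\in X_B$,
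\[
\langle\E;\phi',[\FF]\rangle=(-1)^{|B|}\chi\bigl(X_n,(\NN|\{z\}\times X_n)\otimes\FF\bigr),
\]
so part 3 follows from \eqref{kummer}.
\end{proof}

\begin{prop}\label{positivity}
Suppose that one of $\phi_1,\dots,\phi_n$ is positive and the others are standard. Then $\langle\E;\phi_1,\dots,\phi_n\rangle\geq0$ for every module $\E$ on $X$. Consequently, this number does not increase when $\E$ is replaced by a subquotient.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being the definition. Let $n\geq2$. We may suppose that $\phi_2,\dots,\phi_n$ are standard. By linearity we may also suppose that $\phi_n$ is $\eta$ or $\one+\epsilon\eta$, where $\epsilon=2$ if $g_n=0$ and $\epsilon=0$ otherwise.

If $\phi_n=\eta$, apply Lemma \ref{rules}.2 at a general, hence good, point $x$, and then the induction hypothesis to $\E_x$.

If $\phi_n=\one+\epsilon\eta$, let $j\colon U\to X_n$ be the complement of $\epsilon$ points at which Lemma \ref{rules}.2 holds, and take $\LL$ as in Lemma \ref{twist}. Since $[j_!K_U]=\one-\sum_{x\notin U}\delta_x$, Lemma \ref{rules} gives
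\[
\langle\E;\phi',\one+\epsilon\eta\rangle=\langle\E;\phi',[j_!K_U]\rangle=\langle\E;\phi',[j_!\LL]\rangle=\langle q_+(\E\otimes\pr_n^+j_!\LL);\phi'\rangle .
\]
The last complex is a module, so the induction hypothesis applies.
\end{proof}

\begin{prop}\label{morse}
Put $\tau=\one+(t^{-1}+2+t)\eta$. For every module $\E$ on $X$ we have $h(\E)\leq\langle\E;\tau,\dots,\tau\rangle$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial, and we use induction. Put $\G^s=\HH^sq_+\E$. The coefficients $\eta$ and $\one+2\eta$ of $\tau$ are standard. So Lemmas \ref{lefschetz} and \ref{rules}.2 and Proposition \ref{positivity} give $\langle\G^{\pm1};\tau'\rangle\leq\langle\E;\tau',\eta\rangle$. As $[\G^0]=[q_+\E]+[\G^{-1}]+[\G^1]$, we also get $\langle\G^0;\tau'\rangle\leq\langle\E;\tau',\one+2\eta\rangle$. Therefore
\[
h(\E)\leq\sum_{s=-1}^1t^sh(\G^s)\leq\sum_{s=-1}^1t^s\langle\G^s;\tau'\rangle\leq\langle\E;\tau',\tau\rangle.\qedhere
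\]
\end{proof}

\begin{lem}\label{fibres}
For a module $\E$ on $X$, put $\|\E\|=\sum_A4^{n-|A|}\chi_A(\E)$. For every $B$ and every point $z\in X_B$ we have $b(\pr_B^{-1}(z),\E)\leq3^{|B|}\|\E\|$.
\end{lem}

\begin{proof}
We have $\|\E\|=\langle\E;\nu,\dots,\nu\rangle$ with $\nu=\one+4\eta$. The case $B=\emptyset$ is Proposition \ref{morse} at $t=1$. By induction it suffices to show, for any $x\in X_n$, that the modules $\M^s=\HH^si_x^+\E$ on $X'$ satisfy $\|\M^{-1}\|+\|\M^0\|\leq3\|\E\|$.

We use Proposition \ref{positivity} three times. As $i_{x+}\M^0$ is a quotient of $\E$, we have $\|\M^0\|=\|i_{x+}\M^0\|\leq\|\E\|$. As $\eta+\delta_x$ is positive, $\|\M^{-1}\|-\|\M^0\|\leq\langle\E;\nu',\eta\rangle$. As $\nu-\eta$ is standard, the last number is at most $\|\E\|$.
\end{proof}

\begin{ntn}\label{cover}
For each $a$, let $\alpha_a\colon\tX_a\to X_a$ be a finite morphism of curves. Let $d_a$ be its separable degree, $\widetilde g_a$ the genus of $\tX_a$, and $R_a=2\widetilde g_a-2-d_a(2g_a-2)$. By the Hurwitz formula $R_a\geq0$, and $R_a=0$ if $\alpha_a$ is \'etale. We put $\tX=\prod_a\tX_a$ and $\alpha=\prod_a\alpha_a$.
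\end{ntn}

\begin{prop}\label{ramified}
For each $a$, let $\phi_a=u_a\one+v_a\eta\in T(\tX_a)$ be standard. Then $\phi_a^\flat=u_ad_a\one+(u_aR_a+v_a)\eta\in T(X_a)$ is standard, and for every module $\E$ on $X$
\[
\langle\alpha^+\E;\phi_1,\dots,\phi_n\rangle\leq\langle\E;\phi_1^\flat,\dots,\phi_n^\flat\rangle .
\]
\end{prop}

\begin{proof}
If $g_a=0$ then $u_aR_a+v_a-2u_ad_a=(2\widetilde g_a-2)u_a+v_a\geq0$. This proves the first assertion. Write $\alpha$ as a composite of $n$ morphisms, each of which changes only one factor. By the first assertion and Lemma \ref{exact}, we may suppose that $\alpha_a$ is the identity for $a\neq n$. By base change and the projection formula,
\[
\langle\alpha^+\E;\phi',\eta\rangle=\langle\E;\phi',\eta\rangle,\qquad
\langle\alpha^+\E;\phi',\one\rangle=\langle\E;\phi',[\alpha_{n+}K_{\tX_n}]\rangle .
\]
The difference between the two sides is therefore $u_n\langle\E;\phi',d_n\one+R_n\eta-[\alpha_{n+}K_{\tX_n}]\rangle$. It is nonnegative by Lemma \ref{curve}.3 and Proposition \ref{positivity}.
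\end{proof}

\subsection{The result}

We keep the notation of \ref{pairing} and \ref{cover}.

\begin{thm}\label{main}
For every module $\E$ on $X$ and all finite morphisms of curves $\alpha_a\colon\tX_a\to X_a$,
\[
\sum_rh^r(\tX,\alpha^+\E)\,t^r\ \leq\ \sum_{A\subset\{1,\dots,n\}}\chi_A(\E)\prod_{a\in A}d_a\prod_{b\notin A}\bigl(t^{-1}+2+R_b+t\bigr).
\]
\end{thm}

\begin{proof}
By Lemma \ref{exact}, $\alpha^+\E$ is a module, so $h(\alpha^+\E)\leq\langle\alpha^+\E;\tau,\dots,\tau\rangle$ by Proposition \ref{morse}. Expand in powers of $t$ and apply Proposition \ref{ramified} to each term. This replaces $\alpha^+\E$ by $\E$, and the $a$-th copy of $\tau$ by $d_a\one+(t^{-1}+2+R_a+t)\eta$.
\end{proof}

\begin{rem}
1) The coefficient of $t^r$ in $(t^{-1}+2+t)^m$ is $\binom{2m}{m+r}$, which vanishes for $|r|>m$. This gives the formula of the introduction for \'etale coverings. For a complex $\E$ in degrees $\leq0$ we have $h^r(\tX,\alpha^+\E)\leq\sum_{s\leq0}h^{r-s}(\tX,\alpha^+\HH^s\E)$. Both parts of \cite[2.2.6]{Car14} follow.

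2) Fix $\alpha$ and $S\subset\{1,\dots,n\}$. Let $\E$ be the constant module of rank one on a general slice $X_S\times\{z\}$. Then $\chi_A(\E)=\prod_{a\in A\cap S}(2g_a-2)$ if $A$ contains the complement of $S$, and $\chi_A(\E)=0$ otherwise. Both sides of Theorem \ref{main} are equal to $\prod_{b\notin S}d_b\prod_{a\in S}(t^{-1}+2\widetilde g_a+t)$. The $2^n$ vectors $(\chi_A(\E))_A$ obtained in this way are linearly independent. Hence, for each $\alpha$ and $r$, a linear form in the $\chi_A$ which bounds $h^r(\tX,\alpha^+\E)$ for all modules, and exceeds ours for none, is equal to ours.
\end{rem}

A module on $X$ is called \emph{constant} if it is a direct sum of copies of the simple module $K_X[n]$. Recall that $\sum_rb_{n+r}(X)\,t^r=\prod_a(t^{-1}+2g_a+t)$.

\begin{thm}\label{hyperbolic}
Suppose that $g_a\geq2$ for all $a$. Let $\E$ be a module on $X$, and put $\mu(\E)=\chi(X,\E)/\prod_a(2g_a-2)$.
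\begin{enumerate}
\item For all finite morphisms of curves $\alpha_a\colon\tX_a\to X_a$ and all $r$,
\[
h^r(\tX,\alpha^+\E)\leq\mu(\E)\,b_{n+r}(\tX).
\]
\item No smaller constant has this property. More precisely, if the $\alpha_a$ are \'etale and all the $d_a$ tend to infinity, then $h^0(\tX,\alpha^+\E)/b_n(\tX)$ tends to $\mu(\E)$.
\item If $\E$ is constant, equality always holds in 1. If equality holds for one $r$ with $|r|\leq n$, then $\alpha^+\E$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\mu=\mu(\E)$.

1) Here $\one$ and $\eta$ are standard on each $X_a$. Lemma \ref{curve}.2 and Proposition \ref{positivity} give $\chi_A(\E)\geq(2g_a-2)\chi_{A\setminus\{a\}}(\E)\geq0$ for $a\in A$. Hence
\begin{equation}\label{chiA}
0\leq\chi_A(\E)\leq\mu\prod_{a\in A}(2g_a-2).
\end{equation}
Substitute this in Theorem \ref{main}. Since $d_a(2g_a-2)+2+R_a=2\widetilde g_a$, we obtain $h(\alpha^+\E)\leq\mu\prod_a(t^{-1}+2\widetilde g_a+t)$.

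2) For \'etale $\alpha$ we have $\chi(\tX,\alpha^+\E)=\chi(X,\E)\prod_ad_a=\mu\prod_a(2\widetilde g_a-2)$ by \cite[1.2.9]{Car14}. When all the $d_a$ tend to infinity, $b_n(\tX)\sim\prod_a(2\widetilde g_a-2)$ and the other Betti numbers of $\tX$ are $o(b_n(\tX))$. By part 1 the same holds for the $h^r(\tX,\alpha^+\E)$ with $r\neq0$. The limit follows.

3) The first assertion is clear. Proposition \ref{ramified} with all $\phi_a=\one$, together with \eqref{chiA}, gives $\mu(\alpha^+\E)\leq\mu$. Applying part 1 on $\tX$, we see that we may suppose $\alpha$ to be the identity. By duality we may suppose $r\geq0$. We use induction on $n$, the case $n=0$ being trivial.

a) We show that $h^n(X,\E)=\mu$. Put $\G^s=\HH^sq_+\E$. By Lemmas \ref{lefschetz} and \ref{rules}.2 and by \eqref{chiA},
\[
\mu(\G^{\pm1})\leq\mu,\qquad \mu(\G^0)=(2g_n-2)\mu+\mu(\G^{-1})+\mu(\G^1)\leq2g_n\mu .
\]
So all the following inequalities must be equalities:
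\[
h^r(X,\E)\leq\sum_sh^{r-s}(X',\G^s)\leq\sum_s\mu(\G^s)\,b_{n-1+r-s}(X')\leq\mu\,b_{n+r}(X).
\]
If $(n,r)=(1,0)$, we get $\mu(\G^0)=2g_1\mu$, whence $\dim\G^1=\mu$. Otherwise $|r-1|\leq n-1$. Then $\mu(\G^1)=\mu$ and $\G^1$ gives equality in degree $r-1$, so it is constant of rank $\mu$ by induction. In both cases $h^n(X,\E)=h^{n-1}(X',\G^1)=\mu$.

b) By adjunction, $\mathrm{Hom}(\E,K_X[n])$ is dual to $H^n(X,\E)$. As $K_X[n]$ is simple with endomorphism ring $K$, we obtain an epimorphism $\E\to K_X[n]^{\mu}$. Its kernel $\M$ satisfies $\mu(\M)=0$, hence $\|\M\|=0$ by \eqref{chiA}. By Lemma \ref{fibres} all the stalks of $\M$ vanish, so $\M=0$.
\end{proof}

\begin{ex}\label{counter}
Theorem \ref{hyperbolic}.1 fails, whatever the constant, for finite coverings which are not products. Let $C$ be a curve of genus $g\geq2$ defined over $\mathbb F_p$, with $k$-linear Frobenius $F$. Put $X=C\times C$, and let $\E$ be the constant module of rank one on the diagonal. Let $\beta\colon Y\to X$ be a cyclic covering of prime degree $l\neq p$ branched along a smooth ample curve $\Sigma$. Put $\alpha_e=(F^e\times\mathrm{id})\circ\beta$. The smooth surface $Y$ does not depend on $e$, and $\alpha_e^+\E=K_{\beta^{-1}(\Gamma_e)}[1]$, where $\Gamma_e$ is the graph of $F^e$. Formula \eqref{GOSf} on $\Gamma_e$ gives
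\[
h^0(Y,\alpha_e^+\E)\geq\chi(Y,\alpha_e^+\E)=l(2g-2)+(l-1)\,\#(\Sigma\cap\Gamma_e).
\]
Near a point $(x,y)$, the curve $\Gamma_e$ has equation $\pr_2^*v=\pr_1^*F^{e*}v$, with $v$ a uniformizer at $y$. On $\Sigma$ the left side has order at most $d=\deg(\pr_2|\Sigma)$ and the right side has order at least $p^e$. So $\#(\Sigma\cap\Gamma_e)\geq(\Sigma\cdot\Gamma_e)/d$ when $p^e>d$. This tends to infinity, because $\Sigma$ is ample and $\Gamma_e$ has degree $p^e$ over the second factor.
\end{ex}

\section{Arbitrary projective varieties}

\subsection{Euler characteristics of general translates}

\begin{ntn}
Put $\PP=\PP^N_k$ and $G=\mathrm{GL}_{N+1}$, with $N\geq1$. For $\E,\FF\in D(\PP)$, the number $\chi(\PP,g^+\E\otimes\FF)$ is the Euler characteristic of the stalk at $g$ of an object of $D(G)$. Let $I(\E,\FF)$ be its value for general $g$. This is a bilinear form on $K_0(\PP)$. For $0\leq j\leq N$, let $L_j\subset\PP$ be a linear subspace of dimension $j$ and put $e_j(\E)=I(\E,K_{L_j})$. This is the Euler characteristic of $\E$ on a general linear subspace of dimension $j$. We put
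\[
|\E|=\sum_s\sum_{j=0}^N|e_j(\HH^s\E)| .
\]
\end{ntn}

\begin{empt}[Frobenius descent]\label{descent}
We recall the results of Berthelot that we need. Fix $m$ such that $p^m(p-1)$ exceeds the ramification index of $\V$. The formal schemes involved are the $p$-adic completions of $\PP^N_\V$, of $\mathrm{GL}_{N+1,\V}$ and of their products. Their special fibres are defined over $\mathbb F_p$, so we identify them with their Frobenius twists.
\begin{enumerate}[(a)]
\item Let $\E$ be a coherent $\D^\dag_\Q$-module with a structure for the $s$-th power $F$ of Frobenius. It comes by extension from a unique coherent $\widehat\D^{(m)}_\Q$-module $\E^{(m)}$ endowed with an isomorphism $\widehat\D^{(m+s)}_\Q\otimes\E^{(m)}\simeq F^*\E^{(m)}$ \cite[4.5.4]{Ber00}. We call $\E^{(m)}$ the \emph{model} of $\E$. It does not change when the Frobenius structure is iterated. If the model is $\OO_\Q$-coherent, it is equal to $\E$ (see \cite[2.2.14]{Car06}). Indeed, its extensions to the levels $m+ls$ are then locally projective of the same rank, and the transition maps have dense image.
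\item Over $k$, the inverse image $\Phi^*$ by the $m$-th relative Frobenius is an equivalence from coherent $\D^{(0)}$-modules to coherent $\D^{(m)}$-modules. It commutes with external products and with inverse and direct images \cite[2.3.6 and \S3]{Ber00}.
\item External products, smooth inverse images and proper direct images preserve $\widehat\D^{(m)}$-coherence. They commute with derived reduction modulo $\pi$, with Frobenius and, after inverting $p$, with extension of the level \cite[\S\S3.4, 3.5, 4.3]{Ber02}. In particular they transform models into models on each cohomology sheaf (compare \cite[1.2.6]{Car14}).
\item Let $\E$ be a module on $\PP$ with Frobenius structure. Choose a coherent $\widehat\D^{(m)}$-lattice $\mathring\E$ in its model, write $\mathring\E/\pi=\Phi^*\overline\E$, and choose a good filtration of $\overline\E$. The support $\Car\E\subset T^*\PP$ of $\gr\overline\E$ is Berthelot's characteristic variety \cite[\S5.2]{Ber02}. It has dimension at most $N$, because overholonomic $F$-modules are holonomic \cite{Car09}.
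\end{enumerate}
\end{empt}

Over $\mathbb C$, the next statement follows from the theory of Chern classes of constructible functions \cite{Alu13,Sch17}. Step 3 of its proof is a variant of the index computations of \cite{Lau83} and \cite[\S5.4]{Ber02}.

\begin{prop}\label{kinematic}
Let $\E\in D(\PP)$ satisfy $e_j(\E)=0$ for all $j$. Then $I(\E,\FF)=0$ for all $\FF\in D(\PP)$.
\end{prop}

\begin{proof}
0) Let $A^*$ be the rational Chow ring of $\PP$. We will attach to each simple module $\E$ a class $s(\E)\in A^*$ such that, for $\E,\FF$ simple,
\begin{equation}\label{index}
I(\DD\E,\DD\FF)=\pm\int_\PP c(\Omega^1_\PP)\,s(\E)\,s(\FF),
\end{equation}
with a sign depending only on $N$. This suffices. Indeed, the simple modules form a basis of $K_0(\PP)$, so $I$ then has rank at most $N+1$. The matrix $I(K_{L_i},K_{L_j})=\max(0,i+j-N+1)$ is invertible. So the $K_{L_j}$ span $K_0(\PP)_\Q$ modulo the kernel of $I$.

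1) \emph{The class $s(\E)$.} For each simple $\E$, fix a Frobenius structure and the choices of \ref{descent}(d). Put
\[
\Theta_\E(z)=\sum_l\ch(\gr_l\overline\E)\,z^l\in A^*((z)).
\]
Let $\rho\colon Q\to\PP$ be the bundle of lines in $T^*\PP$ and $\xi=c_1(\OO_Q(1))$. The graded module $\gr\overline\E$ defines a coherent sheaf $\M$ on $Q$ whose support has dimension at most $N-1$. For large $l$ we have $\gr_l\overline\E=\mathbb R\rho_*\M(l)$, so by Riemann--Roch $\ch(\gr_l\overline\E)=\rho_*(\ch(\M)\,e^{l\xi}\td\rho)$. As $\ch(\M)$ lives in dimensions at most $N-1$, the component of this class in $A^j$ is a polynomial in $l$ of degree less than $j$. Hence the component $\Theta_{\E,j}$ of $\Theta_\E$ in $A^j$ is a rational function with a pole of order at most $j$ at $z=1$. Let $s(\E)$ be the value of $\sum_j(1-z)^j\Theta_{\E,j}(z)$ at $z=1$.

2) \emph{Finiteness in characteristic $p$.} Let $\E,\FF$ be simple. Consider the smooth morphism $u\colon G\times\PP\to\PP\times\PP$, $(g,x)\mapsto(gx,x)$, and the projection $f\colon G\times\PP\to G$. At level $0$ over $k$, put $\overline\CC=f_+u^!(\overline\E\boxtimes\overline\FF)$. Up to a fixed shift this is $\mathbb Rf_*\mathrm{DR}$, where $\mathrm{DR}$ is the de Rham complex of $u^*(\overline\E\boxtimes\overline\FF)$ relative to $G$. Filter it by the subcomplexes with terms $\Omega^i_\PP\otimes u^*\mathrm{Fil}_{l+i}(\overline\E\boxtimes\overline\FF)$.

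The graded complex is the Koszul complex of $u^*(\gr\overline\E\boxtimes\gr\overline\FF)$ for the action of the relative vector fields. Its cohomology sheaves are coherent graded modules over $u^*\gr\D^{(0)}_{\PP\times\PP}$. They are supported on the set of $(g,x,\zeta,\zeta')$ with
\[
(gx,\zeta)\in\Car\E,\qquad (x,\zeta')\in\Car\FF,\qquad g^*\zeta+\zeta'=0 .
\]
Now $Q$ is homogeneous under $G$ of dimension $2N-1$, and the projectivizations of $\Car\E$ and $\Car\FF$ have dimension at most $N-1$. A general translate of one is therefore disjoint from the other. So over a dense open subset $G^\circ$ of $G$ the support lies in the zero section, and $\gr_l\mathrm{DR}$ is acyclic there for large $l$. Over $G^\circ$, the complex $\mathbb Rf_*\mathrm{DR}$ is thus an iterated extension of finitely many of the $\mathbb Rf_*\gr_l\mathrm{DR}$. In particular its cohomology is $\OO$-coherent.

3) \emph{The rank in characteristic $p$.} Let $r_l$ be the alternating generic rank of $\mathbb Rf_*\gr_l\mathrm{DR}$, and let $w_1,\dots,w_N$ be the Chern roots of $\Omega^1_\PP$. The morphism $u$ is flat and $G$ acts trivially on $A^*$. So Riemann--Roch on the generic fibre of $f$ gives
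\[
\sum_lr_lz^l=\int_\PP\td(\PP)\prod_{i=1}^N\bigl(1-z^{-1}e^{w_i}\bigr)\,\Theta_\E(z)\,\Theta_\FF(z).
\]
The left side is a Laurent polynomial by step 2. Put $z=1-\varepsilon$, and apply to the integrand the ring automorphism which multiplies $A^j$ by $\varepsilon^j$. This multiplies the integral by $\varepsilon^N$. The four factors become
\[
1+O(\varepsilon),\qquad(-\varepsilon)^N\bigl(c(\Omega^1_\PP)+O(\varepsilon)\bigr),\qquad s(\E)+O(\varepsilon),\qquad s(\FF)+O(\varepsilon).
\]
Letting $\varepsilon$ tend to $0$, we find $\sum_lr_l=(-1)^N\int c(\Omega^1_\PP)s(\E)s(\FF)$. So the rank of $\overline\CC$ is the right side of \eqref{index}.

4) \emph{Return to characteristic $0$.} Iterating the Frobenius structures, we may suppose that they are relative to the same power of Frobenius. The morphisms $u$ and $f$ lift to the formal schemes. There we put $\CC=f_+u^!(\E\boxtimes\FF)$ and, at level $m$, $\mathring\CC=f_+u^!(\mathring\E\,\widehat\boxtimes\,\mathring\FF)$. By \ref{descent}(b) and (c), $(\HH^i\mathring\CC)_\Q$ is the model of $\HH^i\CC$, and we have exact sequences
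\[
0\to\HH^i\mathring\CC/\pi\to\Phi^*\HH^i\overline\CC\to(\HH^{i+1}\mathring\CC)[\pi]\to0 .
\]
Restrict to $G^\circ$. The module $\HH^i\mathring\CC$ is $p$-adically complete and its reduction is $\OO$-coherent, so it is $\OO$-coherent. For a coherent $\OO$-module $\M$ we have $\rk\M_\Q=\rk(\M/\pi)-\rk\M[\pi]$. The exact sequences therefore give $\rk\mathring\CC_\Q=\rk\overline\CC$. By \ref{descent}(a), $\CC$ has $\OO_\Q$-coherent cohomology over $G^\circ$, and has this same rank.

By base change \cite[1.3.10]{AC18}, the extraordinary fibre of $\CC$ at $g$ is the cohomology of $(g,\mathrm{id})^!(\E\boxtimes\FF)=\DD(g^+\DD\E\otimes\DD\FF)$ on $\PP$. Hence $I(\DD\E,\DD\FF)=(-1)^{\dim G}\rk\CC$, which proves \eqref{index}.
\end{proof}

\subsection{Tensor products}

\begin{thm}\label{bezout}
There is a constant $C_N$ such that $b(\PP,\E\otimes\FF)\leq C_N\,|\E|\,|\FF|$ for all $\E,\FF\in D(\PP)$.
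\end{thm}

\begin{proof}
We may suppose that $\E$ and $\FF$ are modules. By localization it suffices to bound $b_c(S,\E\otimes\FF)$, where $S=\A^j$ is one of the $N+1$ standard cells of $\PP$.

1) Put $W=G\times G\times S$. The morphism $v=(v_1,v_2)\colon W\to\PP\times\PP$, $(g,g',x)\mapsto(gx,g'x)$, is smooth. So $\M=v_1^+\E\otimes v_2^+\FF=v^+(\E\boxtimes\FF)$ is a shift of a module.

Put $d=2(N+1)^2$. Let $\Lambda$ be the variety of linear isomorphisms from the space of pairs of square matrices of size $N+1$ onto $\A^d$. Each $\lambda\in\Lambda$ gives an affine open immersion
\[
\iota_\lambda\colon W\to(\PP^1)^{d+j},\qquad(g,g',x)\mapsto(\lambda(g,g'),x).
\]
So $\iota_{\lambda!}\M$ is again a shift of a module. Consider the projection to the first $d$ factors. The cohomology of $\iota_{\lambda!}\M$ on its fibre over $\lambda(1,1)$ is the compactly supported cohomology of $\E\otimes\FF$ on $S$. Lemma \ref{fibres} gives, for every $\lambda$,
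\begin{equation}\label{cell}
b_c(S,\E\otimes\FF)\leq12^{d+j}\sum_A|\chi_A(\iota_{\lambda!}\M)| .
\end{equation}

2) Fix $A\subset\{1,\dots,d+j\}$, with complement $B$. For $(\lambda,z)\in\Lambda\times\A^B$, let $W_{\lambda,z}\subset W$ be the fibre of $\pr_B\circ\iota_\lambda$ over $z$. For any $\E',\FF'\in D(\PP)$, the number $\chi_c(W_{\lambda,z},v_1^+\E'\otimes v_2^+\FF')$ is constant on a dense open subset $\Omega$ of $\Lambda\times\A^B$, by base change and (F3). Call this value $J_A(\E',\FF')$. Then $J_A$ is a bilinear form on $K_0(\PP)$, and $\chi_A(\iota_{\lambda!}\M)=\pm J_A(\E,\FF)$ for general $\lambda$.

3) Suppose that $e_i(\E')=0$ for all $i$. We show that $J_A(\E',\FF')=0$. Fix $(\lambda,z)\in\Omega$, and let $\NN\in D(\PP)$ be the direct image with compact support of $v_2^+\FF'|W_{\lambda,z}$ by $v_1$. For $\gamma\in G$ define $\lambda_\gamma\in\Lambda$ by $\lambda_\gamma(g,g')=\lambda(\gamma^{-1}g,g')$. Then $(g,g',x)\mapsto(\gamma g,g',x)$ maps $W_{\lambda,z}$ isomorphically onto $W_{\lambda_\gamma,z}$. By the projection formula,
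\[
\chi_c(W_{\lambda_\gamma,z},v_1^+\E'\otimes v_2^+\FF')=\chi(\PP,\gamma^+\E'\otimes\NN).
\]
For general $\gamma$ we have $(\lambda_\gamma,z)\in\Omega$, so the left side is $J_A(\E',\FF')$. The right side is $I(\E',\NN)$, which vanishes by Proposition \ref{kinematic}.

4) The same argument applies to the second variable. So $J_A$ is a linear combination, with fixed coefficients, of the forms $e_i(\E')e_{i'}(\FF')$. We conclude by taking $\lambda$ general in \eqref{cell}.
\end{proof}

\subsection{The result and an application}

We write line bundles additively, and $\omega_Y$ for the canonical class. We will use the following theorem of Keeler \cite[Theorem 1.1]{Kee08}. Let $Y$ be smooth projective of dimension $m$, and $M$ ample and globally generated. Then $\omega_Y+lM$ is globally generated for $l\geq m+1$ and very ample for $l\geq m+2$.

\begin{thm}\label{general}
Let $X$ be a projective variety of dimension $n$, $H$ a very ample divisor on $X$, and $\E\in D(X)$. There is a constant $c=c(X,H,\E)$ with the following properties.
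\begin{enumerate}
\item For every finite \'etale $\alpha\colon Y\to X$ of degree $d$, we have $b(Y,\alpha^+\E)\leq c\,d$.
\item For every finite $\alpha\colon Y\to X$ with $Y$ smooth and connected of dimension $m$, both $b(Y,\alpha^+\E)$ and $b(Y,\alpha^!\E)$ are at most $c\,(\omega_Y+(n+2)\alpha^*H)^m$.
\item Suppose that $X$ is smooth and connected and that $\E$ lies in degrees $\leq0$. Let $\alpha\colon Y\to X$ be finite and surjective, with $Y$ smooth and connected. Let $1\leq r\leq n$, and let $D_1,\dots,D_r$ be effective ample divisors on $Y$ whose sum $D$ is a strict normal crossing divisor. Then for all $i\geq r$
\[
h^i(Y,\alpha^!\E)\leq c\;D_1\cdots D_r\cdot\bigl(\omega_Y+D+(n+2)\alpha^*H\bigr)^{n-r}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Step I) We prove part 2. By duality it suffices to treat $\alpha^+$. Embed $X\times\PP^{2n+1}$ in some $\PP=\PP^N$ by $H\boxtimes\OO(1)$. Let $\E'\in D(\PP)$ be the direct image of $\pr_1^+\E$. These data do not depend on $\alpha$.

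By Keeler's theorem, $M=\omega_Y+(n+2)\alpha^*H$ is very ample and $M-\alpha^*H$ is nef. General sections of $M$ embed $Y$ in $\PP^{2n+1}$. Together with $\alpha$ they embed $Y$ in $\PP$, with hyperplane class $L=M+\alpha^*H$, and $L^m\leq2^mM^m$. Theorem \ref{bezout} gives
\[
b(Y,\alpha^+\E)=b(\PP,\E'\otimes K_Y)\leq C_N|\E'|\sum_{l=0}^m|\chi(Z_l,K_{Z_l})|,
\]
where $Z_l$ is a general, hence smooth, linear section of $Y$ of dimension $l$.

Put $Z=Z_l$. The characteristic cycle of $K_Z[l]$ is the conormal bundle of $Z$, so Berthelot's index theorem \cite[5.4.4]{Ber02} gives $|\chi(Z,K_Z)|=|\deg c_l(\Omega^1_Z)|$. The bundle $V=\Omega^1_Z(2L)$ is globally generated. By the nonnegativity of its Schur classes \cite[12.1.7]{Ful98}, we have on $Z$
\[
0\leq c_i(V)\cdot L^{l-i}\leq c_1(V)^i\cdot L^{l-i}.
\]
Moreover $c_1(V)=\omega_Y+(m+l)L$, so $(2n+1)L-c_1(V)$ is nef. The right side is therefore at most $(2n+1)^iL^m$. Since $c_l(\Omega^1_Z)=\sum_ic_i(V)(-2L)^{l-i}$, the number $|\chi(Z,K_Z)|$ is at most $M^m$ times a constant depending only on $n$.

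\medskip
Step II) We prove part 1. The objects of $D(X)$ for which a constant exists form a triangulated subcategory stable under direct factors. It contains $f_+\FF$ for any $f\colon X'\to X$ with $X'$ smooth, projective and connected, and any $\FF\in D(X')$. This follows from base change and Step I, applied to the components of $Y\times_XX'$ over $X'$: their canonical classes are inverse images of $\omega_{X'}$.

We now use noetherian induction on the support $Z$ of $\E$. By \cite[4.1]{dJ96}, an irreducible component of $Z$ has a generically \'etale alteration $f\colon X'\to Z$ with $X'$ smooth, projective and connected. Let $j\colon U\to Z$ be a nonempty open subset over which $f$ is finite, \'etale and surjective. By the trace map, $j_!j^+\E$ is a direct factor of $f_+f^+j_!j^+\E$. The cone of $j_!j^+\E\to\E$ has smaller support, which concludes the induction.

\medskip
Step III) We prove part 3.

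a) By Lemma \ref{exact}, $\M=\alpha^!\E$ lies in degrees $\leq0$. For a subvariety $\iota\colon W\to Y$, put $\beta(W)=b(W,\iota^!\M)$. If $W'$ is closed in $W$, then by localization each of $\beta(W)$, $\beta(W')$, $\beta(W\setminus W')$ is at most the sum of the other two. Put $Z=D_1\cap\dots\cap D_r$. Its complement is the union of $r$ affine open subsets. By (F2) and Mayer--Vietoris, $H^i(Y\setminus Z,\M)=0$ for $i\geq r$. Hence $h^i(Y,\M)\leq\beta(Z)$ for these $i$.

b) Let $(E_j)$ be the irreducible components of $D$. For a set $J$ of indices, put $E_J=\bigcap_{j\in J}E_j$ and $E_J^\circ=E_J\setminus\bigcup_{j\notin J}E_j$. Call $J$ \emph{admissible} if $E_J\neq\emptyset$ and $J$ contains the index of a component of each $D_i$. Then $r\leq|J|\leq n$. The $E_J^\circ$ with $J$ admissible stratify $Z$. Removing the other components one at a time, we get $\beta(E_J^\circ)\leq\sum_{J'\supset J}\beta(E_{J'})$. Therefore
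\[
\beta(Z)\leq2^n\sum_{J\text{ admissible}}\beta(E_J).
\]

c) Put $M=\omega_Y+D+(n+2)\alpha^*H$ and $M_J=\omega_{E_J}+(n+2)\alpha^*H|E_J$. These classes are ample by Keeler's theorem. By adjunction, $M|E_J-M_J$ is the class of the effective divisor $\sum_{j\notin J}E_{J\cup\{j\}}$. Writing $\deg$ for the degree with respect to $M$, we obtain
\[
M_J^{\,n-|J|}\leq\deg E_J,\qquad\sum_{j\notin J}\deg E_{J\cup\{j\}}\leq\deg E_J .
\]
By the first inequality and Step I, applied to the components of $E_J$, we have $\beta(E_J)\leq c'\deg E_J$ with $c'=c'(X,H,\E)$. Let $S_l$ be the sum of the $\deg E_J$ over the admissible $J$ with $l$ elements. Then $S_r=D_1\cdots D_r\cdot M^{n-r}$. For $l\geq r$, an admissible set with $l+1$ elements contains one with $l$ elements, so the second inequality gives $S_{l+1}\leq S_l$. Altogether $\beta(Z)\leq n2^nc'S_r$.
\end{proof}

\begin{rem}
Theorem \ref{general} also contains \cite[2.2.6]{Car14}. Let $\alpha$ be a product of \'etale coverings of curves, so that $\alpha^!=\alpha^+$, and let $H$ be a sum of fibres of the projections. Take $D_i=\sum_a\pr_a^{-1}(y_{a,i})$, with distinct points $y_{a,1},\dots,y_{a,r}$ of $\tX_a$. The intersection number in part 3 is then $O\bigl(\sum_{|A|=n-r}\prod_{a\in A}d_a\bigr)$.
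\end{rem}

\begin{coro}\label{polarized}
Let $X$ be smooth, projective and connected of dimension $n$, $H$ a very ample divisor, and $\E$ a module on $X$. There is a constant $c$ such that
\[
h^r(X,\alpha^!\E)\leq c\,q^{\,n-r}\qquad(0\leq r\leq n)
\]
for every $q\geq1$ and every endomorphism $\alpha$ of $X$ with $\alpha^*H$ numerically equivalent to $qH$. If $X$ is an abelian variety, there is a constant $c$ such that $h^r(X,[m]^+\E)\leq c\,m^{2(n-|r|)}$ for $|r|\leq n$ and all $m\geq1$, whether or not $p$ divides $m$.
\end{coro}

\begin{proof}
Such an $\alpha$ is finite and surjective. Apply Theorem \ref{general}.2 if $r=0$, and otherwise Theorem \ref{general}.3 with general $D_i\in|H|$. On an abelian variety we have $q=m^2$ for $\alpha=[m]$. This morphism is the composite of an \'etale morphism and a universal homeomorphism, so $[m]^+=[m]^!$. The negative degrees follow by duality.
\end{proof}

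\end{document}
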